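# Non-rectangular impurities in the generalized multi-channel Kondo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamics of the integrable $SU(N)$ Kondo model with $f$ channels is known when the Young diagram of the impurity is a rectangle. We treat an arbitrary diagram, for any phase of the spectral parameter and with equal or unequal channels. The fusion equations are solved by a finite sum over non-colliding paths in a cosine potential. From this sum we prove that the electrons screen $f$ consecutive columns of the diagram, and we determine which ones. With equal channels, the zero-temperature degeneracy is the quantum dimension of these columns times the ordinary dimension of the others. When no spin is left, we also obtain the dependence of the leading low-temperature correction on the diagram.

⋆ *Keywords:* Kondo effect, Bethe Ansatz, fusion equations, quantum dimensions, non-colliding paths.

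## Introduction

A rectangular impurity behaves in one of three ways, according to whether its number of columns is smaller than, equal to or larger than $f$. The conclusion of Zinn-Justin's thesis [1] asks what happens for the other diagrams, to which the string hypothesis does not apply. It proposes to work directly with fusion equations. It also asks which of two pictures survives: electrons that bind to the impurity, or an $SU(N)$ spin that turns into the same spin of a quantum group (the fusion hypothesis).

We carry out this programme. Give column number $a$, of height $\mu'_a$, the coordinate $y+a-\mu'_a$, where $y$ measures the phase of the spectral parameter. *The $f$ columns closest to the origin are screened and contribute a quantum dimension. The other columns form a free $SU(N)$ spin.* In particular, a non-rectangular impurity can be overscreened and underscreened at once.

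Two things are taken from the physics literature: the Thermodynamic Bethe Ansatz (TBA) equations for rectangles, and the fusion determinant, which serves as the definition of the partition function for other diagrams. Everything after that is proved, including existence and uniqueness of the TBA solution. The results concern the Bethe Ansatz impurity of [1], which for a non-rectangular diagram is not the Hermitian pure exchange model.

Chapter 1 sets up the equations, and chapter 2 solves them in terms of paths. Chapter 3 derives the screening rule. Chapter 4 treats the approach to the fixed point.

## 1. The model and its fusion equations

We first recall what is known, then establish the properties of the TBA that we need, and finally pass to general diagrams.

### 1.1. Non-rectangular impurities

A diagram $\mu$ has rows $\mu_1\ge\dots\ge\mu_N=0$ and columns of heights $\mu'_a$. The rectangle with $r$ rows and $j$ columns is written $r\times j$. The character of $\mu$ is $\mathrm{ch}_\mu(z_1,\dots,z_N)$, and
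$$\mathrm{qdim}_k\,\mu=\mathrm{ch}_\mu(q^{N-1},q^{N-3},\dots,q^{1-N}),\qquad q=e^{i\pi/(N+k)}.$$
This number is positive for $\mu_1\le k$, and equals $1$ for $\mu=r\times k$.

Rectangles were solved in [1,2], and single rows also in [3]. Other diagrams have been approached through the fusion hypothesis [4] and, for hooks, through large $N$ and strong coupling expansions [5]. The last paper of [5] points out that pure exchange is then not integrable.

The integrable electron–impurity $R$-matrix has eigenvalues $u-ic$, where $c$ runs over the contents of the boxes that can be added to $\mu$. For a non-rectangular diagram there are at least three of them, so they cannot all have the same modulus. The model is therefore non-Hermitian, and unitarity singles out no imaginary part of the spectral parameter. We keep it arbitrary.

The closest earlier results concern $N=2$ with complex coupling. Gaiotto, Lee and Wu [6] found infrared phases separated by walls, by a WKB analysis of a proposed differential equation. They included unequal channels, and left higher rank for future work. Kattel, Zhakenov and Andrei [7] studied spin $1/2$ by the TBA. To our knowledge, the infrared behaviour of integrable non-rectangular impurities has not been determined before.

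### 1.2. The TBA equations

Put $\xi=\log(T_K/T)$. The ratio of magnetic field to temperature is held fixed, with eigenvalues $b_1\ge\dots\ge b_N$ of sum zero.

Choose integers $0=f_0<f_1<\dots<f_p=f$ and set $k_\alpha=f_\alpha-f_{\alpha-1}$. Let $\tau_j>0$ for $j=f_1,\dots,f_p$, and $\tau_j=0$ otherwise. The model of [1,2] has $p=1$. Several driving terms describe groups of $k_1,\dots,k_p$ channels with unequal couplings (see [8] and [3, §III.D]).

The partition functions $\chi^r_j(\xi)>0$ of the rectangles, $1\le r\le N-1$, $j\ge1$, obey
$$\log\chi^r_j=s\star\log\big(\chi^{r+1}_j\chi^{r-1}_j+w^r_j\,\chi^r_{j+1}\chi^r_{j-1}\big),\tag{1.1}$$
$$s(\xi)=\frac{N}{4\pi\cosh(N\xi/2)},\qquad w^r_j(\xi)=\exp\Big(-2\tau_j\sin\frac{\pi r}{N}\,e^{\xi}\Big).$$
The boundary conditions are $\chi^0_j=\chi^N_j=\chi^r_0=1$ and
$$\sup_\xi\big|\log\chi^r_j-j(b_1+\dots+b_r)\big|\ \text{ is finite, and is } o(j) \text{ as } j\to\infty.\tag{1.2}$$
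The usual form of the TBA is recovered with $\eta^r_j=w^r_j\chi^r_{j+1}\chi^r_{j-1}/(\chi^{r+1}_j\chi^{r-1}_j)$.

Define the constants
$$g^r_j=\begin{cases}\mathrm{qdim}_{k_\alpha}\big(r\times(j-f_{\alpha-1})\big)& f_{\alpha-1}\le j\le f_\alpha,\\ \mathrm{ch}_{r\times(j-f)}(e^{b})& j\ge f.\end{cases}$$
Note that $g^r_{f_\alpha}=1$.

**Lemma 1.** *Equations (1.1)–(1.2) have exactly one solution. It extends meromorphically to $\zeta\in\mathbb C$ and satisfies the modified fusion equations*
$$\chi^r_j(\zeta+\tfrac{i\pi}N)\,\chi^r_j(\zeta-\tfrac{i\pi}N)=\big(\chi^{r+1}_j\chi^{r-1}_j+w^r_j\chi^r_{j+1}\chi^r_{j-1}\big)(\zeta).\tag{1.3}$$
*As $\mathrm{Re}\,\zeta\to-\infty$ in any horizontal strip, $\chi^r_j\to\mathrm{ch}_{r\times j}(e^b)$. As $\mathrm{Re}\,\zeta\to+\infty$, $\chi^r_j\to g^r_j$ uniformly for $|\mathrm{Im}\,\zeta|\le\frac\pi2+\frac\pi{2N}$.*

For $p=1$, equation (1.3) and the limiting values are those of [2]. For finite systems, existence and uniqueness are treated in [9].

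*Proof.* Write (1.1) as $u=\Phi(u)$ with $u=\log\chi$. The map $\Phi$ preserves order.

We first prove a comparison principle, valid for any weights $0\le w\le1$. Let $u\le\Phi(u)$ and $\tilde u\ge\Phi(\tilde u)$ both satisfy the boundary conditions. For $\epsilon>0$ put $m^r_j=\sup_\xi(u^r_j-\tilde u^r_j)-\epsilon j$. A ratio of two positive sums is at most the larger of the termwise ratios, and $\int s=1/2$. Hence
$$2m^r_j\le\max\big(m^{r+1}_j+m^{r-1}_j,\ m^r_{j+1}+m^r_{j-1}\big).$$
Now $m\le0$ on the boundary, and $m^r_j\to-\infty$ as $j\to\infty$. If $m$ had a positive maximum, a maximizer with the largest $r+j$ would violate this inequality. Letting $\epsilon\to0$ gives $u\le\tilde u$, and in particular uniqueness.

Characters satisfy the classical identity
$$\mathrm{ch}_{r\times j}^2=\mathrm{ch}_{(r+1)\times j}\,\mathrm{ch}_{(r-1)\times j}+\mathrm{ch}_{r\times(j+1)}\,\mathrm{ch}_{r\times(j-1)}.$$
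So the constants $\mathrm{ch}_{r\times j}(e^b)$ and $g^r_j$ solve (1.1) with $w$ replaced by $w(-\infty)$ and $w(+\infty)$ respectively. Both satisfy (1.2). For the true $w$, the first is a supersolution and the second a subsolution.

Iterating $\Phi$ from the first gives a decreasing sequence of non-increasing functions of $\xi$, bounded below by the second. Its limit solves (1.1) by dominated convergence. This solution is monotone, so it has limits at $\pm\infty$. Uniqueness for the weights $w(\pm\infty)$ identifies them.

By (1.1), $u^r_j$ is holomorphic for $|\mathrm{Im}\,\zeta|<\pi/N$. Near the real axis $u$ and $w$ have bounded derivatives, so the logarithm on the right of (1.1) is bounded and holomorphic in a thin strip. Shifting the contour extends $u^r_j$, with its two limits, slightly beyond $|\mathrm{Im}\,\zeta|=\pi/N$. The Fourier transform of $s$ is $1/(2\cosh(\pi\omega/N))$, which gives (1.3).

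Finally, (1.3) continues all the $\chi^r_j$ in steps of $i\pi/N$. The limits are non-zero, so they propagate as long as $w(\zeta)$ has the same limit as on the real axis. This always holds at $-\infty$, and it holds at $+\infty$ for $|\mathrm{Im}\,\zeta|<\pi/2$. ∎

### 1.3. Fusion for an arbitrary diagram

The factor $w$ disappears from (1.3) once a ground state energy is restored. Set
$$Z^r_j(\zeta)=\chi^r_j(\zeta)\exp\Big(-2e^\zeta\,\frac{\sin(\pi r/N)}{\sin(\pi/N)}\sum_{k\le j}\tau_k\sin\frac{\pi(j-k)}N\Big).\tag{1.4}$$
Using $\sin(\theta+\frac\pi N)+\sin(\theta-\frac\pi N)=2\cos\frac\pi N\sin\theta$ in both indices, we get the ordinary fusion equations
$$Z^r_j(\zeta+\tfrac{i\pi}N)\,Z^r_j(\zeta-\tfrac{i\pi}N)=\big(Z^{r+1}_jZ^{r-1}_j+Z^r_{j+1}Z^r_{j-1}\big)(\zeta).\tag{1.5}$$

An impurity running along the thermal circle is a transfer matrix whose auxiliary space is the impurity itself. We therefore define its partition function by the Bazhanov–Reshetikhin determinant [10]:
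$$Z_\mu(\zeta)=\det_{1\le a,m\le\mu_1}Z_1^{\mu'_a-a+m}\Big(\zeta-\frac{i\pi}2+\frac{i\pi}N(a+m-\mu'_a)\Big).\tag{1.6}$$
Here $Z^r_1=0$ unless $0\le r\le N$. We write
$$\zeta=\xi+2\pi i y/N,\qquad y\in\mathbb R\ \text{fixed}.$$

At high temperature, Lemma 1 and the Jacobi–Trudi formula give $Z_\mu\to\mathrm{ch}_\mu(e^b)$, a free spin. At low temperature (1.6) cannot be used directly. Its entries leave the strip of Lemma 1, and its leading terms may cancel.

## 2. Solution of the fusion equations by paths

We now rewrite $Z_\mu$ as a sum without minus signs, involving only values of $\chi^r_j$ inside the strip. Two known ideas are used: solutions of (1.5) are minors [11], and such minors are sums over paths [12]. What is specific here is a choice of initial data for which the driving terms become a potential acting on the paths.

### 2.1. Particles, holes and minors

Extend the columns by $\mu'_a=N$ for $a\le0$ and $\mu'_a=0$ for $a>\mu_1$. The lattice $\Lambda=y+\mathbb Z$ then splits into *particles* and *holes*:
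$$I=\{x_i=y+\mu_i-i+1\}_{1\le i\le N},\qquad h_a=y+a-\mu'_a\quad(a\in\mathbb Z).\tag{2.1}$$
The sequence $h_a$ is increasing. Exactly $\mu'_a$ particles lie above $h_a$, and we call this number the *height* of the hole.

Given vectors $v_x\in\mathbb C^N$, let $\Delta(I)=\det(v_x)_{x\in I}$, the points being taken in increasing order. We call $(v_x)$ a *configuration* if $\Delta=1$ on any $N$ consecutive points.

For generic $\xi$, start from a basis of determinant 1 and impose
$$\sum_{r=0}^N(-1)^r\,Z^r_1\Big(\xi+\frac{2\pi i}N\big(x-\tfrac N4-\tfrac r2\big)\Big)\,v_{x-r}=0\qquad(x\in\Lambda).\tag{2.2}$$
Since $Z^0_1=Z^N_1=1$, this is a configuration. We claim that
$$Z_\mu(\zeta)=\Delta(I).\tag{2.3}$$
Indeed, the relations (2.2) with $x=y+1,\dots,y+\mu_1$ span all linear relations among $v_{y-N+1},\dots,v_{y+\mu_1}$. So $\Delta(I)$ is proportional to the complementary minor of the matrix of relations, the usual sign being absorbed by the factors $(-1)^r$. That minor is (1.6). The constant is 1, as one sees by taking for $I$ the $N$ lowest points.

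Likewise, the constant coefficients $e_r(z)$, with $\prod z_n=1$, give a *constant configuration* for which $\Delta(I)=\mathrm{ch}_\mu(z)$.

Next, let $B$ consist of the $N-r$ lowest and $r$ highest points of an interval of $N+j$ points with centre $\omega$. Then
$$\Delta(B)=Z^r_j(\xi+2\pi ic/N),\qquad c=\omega+\tfrac14(N-2r).\tag{2.4}$$
For $j=0$ this is trivial, and for $j=1$ it is Cramer's rule. For larger $j$, recall the Plücker relation
$$[13][24]=[12][34]+[14][23]\tag{2.5}$$
between minors that share $N-2$ vectors. Applied to $B$ and $B+1$ it has the form (1.5), so (2.4) follows by induction on $j$. The two blocks of $B$ are centred at $c\pm(\frac N4+\frac j2)$.

### 2.2. Nested windows

For $j\ge0$ put
$$W_j=\Lambda\cap\big(-\tfrac{N+j}2,\tfrac{N+j}2\big],\qquad S_j=\big(\Lambda+\tfrac j2\big)\cap\big(-\tfrac N2,\tfrac N2\big].$$
The window $W_j$ has $N+j$ points, and is obtained from $W_{j-1}$ by adding one point at one end. The set $S_j$ has $N$ points $\sigma_{j,1}<\dots<\sigma_{j,N}$. Both have the same centre $\omega_j$, and $|\omega_j|\le\frac12$.

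Let $D^n_j$ be the minor of the $n$ lowest and $N-n$ highest points of $W_j$. Let
$$d^n_j=\chi_j^{N-n}\Big(\xi+\frac{2\pi i}N\big(\omega_j+\tfrac{2n-N}4\big)\Big).$$
For $0<n<N$ the argument satisfies $|\mathrm{Im}|\le\pi/2$. By Lemma 1,
$$d^n_j\longrightarrow g_j^{N-n}>0\qquad(\xi\to+\infty).\tag{2.6}$$

Set $\varepsilon(x)=e^{\xi+2\pi ix/N}$. The sum of $\varepsilon$ over $n$ consecutive points centred at $x$ is $\varepsilon(x)\sin(\pi n/N)/\sin(\pi/N)$. In particular it vanishes for $n=N$. Equations (1.4) and (2.4) therefore give
$$D^n_j=d^n_j\,e^{L^-_j(n)+L^+_j(N-n)},\tag{2.7}$$
where
$$L^-_j(n)=\sum_{k\le j}\tau_k\!\!\sum_{n\text{ lowest }x\in W_j}\!\!\varepsilon(x+\tfrac k2),\qquad L^+_j(n)=\sum_{k\le j}\tau_k\!\!\sum_{n\text{ highest }x\in W_j}\!\!\varepsilon(x-\tfrac k2).$$

For $1\le n\le N$ introduce the linear forms
$$\varphi_{j,n}(v)=\det\big(n-1\text{ lowest vectors of }W_j,\ v,\ N-n\text{ highest vectors of }W_j\big).$$
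If the new point of $W_j$ is at the top, then $\varphi_{j,N}=\varphi_{j-1,N}$, and (2.5) gives
$$D^n_{j-1}\,\varphi_{j,n}=D^n_j\,\varphi_{j-1,n}+D^{n-1}_j\,\varphi_{j-1,n+1}\qquad(n<N).$$
If it is at the bottom, then $\varphi_{j,1}=\varphi_{j-1,1}$ and
$$D^{n-1}_{j-1}\,\varphi_{j,n}=D^{n-1}_j\,\varphi_{j-1,n}+D^{n}_j\,\varphi_{j-1,n-1}\qquad(n>1).$$
These changes of basis are triangular, and $(\varphi_{0,n})$ is the basis dual to $(v_x)_{x\in W_0}$. Hence $\det\big(\varphi_{j,n}(v_x)\big)_{n,\,x\in I}=\Delta(I)\prod_nD^n_j$.

Now rescale: $\hat\varphi_{j,n}=\varphi_{j,n}\,e^{-L^-_j(n-1)-L^+_j(N-n)}$. By (2.7),
$$\det\big(\hat\varphi_{j,n}(v_x)\big)_{n,\,x\in I}=\Delta(I)\prod_{n=1}^{N-1}d^n_j.\tag{2.8}$$

In each recursion, the three terms contain the same low vectors and the same high vectors. So the exponents proportional to $\tau_k$ with $k<j$ cancel. The coefficient of $\tau_j$ is $\sum_{S_j}\varepsilon=0$ in every $D_j$, and it is $-\varepsilon(\sigma_{j,n})$ in $\varphi_{j,n}$.

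Write $\hat\varphi_j(\sigma_{j,n})=\hat\varphi_{j,n}$, with $\hat\varphi_j=0$ outside $S_j$. Write also $d_j(\sigma_{j,n}+\frac12)=d^n_j$ for $0<n<N$, with $d_j=1$ at all other points. Both recursions then become
$$\hat\varphi_j(x)=\frac{e^{\tau_j\varepsilon(x)}}{d_{j-1}(x)}\sum_\pm d_j(x\pm\tfrac12)\,\hat\varphi_{j-1}(x\mp\tfrac12),\qquad x\in S_j.\tag{2.9}$$

### 2.3. The path formula

Consider paths $x(0),x(1),\dots$ with steps $\pm\frac12$. Call a path *admissible* if it moves towards the interval $(-\frac N2,\frac N2]$ while outside it, and never leaves it afterwards. Give its $j$-th step the weight
$$\mathrm{wt}_j(x)=\frac{d_j\big(2x(j)-x(j-1)\big)}{d_{j-1}\big(x(j)\big)}\;e^{\tau_j\varepsilon(x(j))}.$$

For $x\in W_j$, the number $\hat\varphi_{j,n}(v_x)$ is the total weight of the admissible paths from $x$ to $\sigma_{j,n}$. For $x\in W_{j-1}$ this follows from (2.9) by induction. Suppose that $x$ is the new point, say at the top. Then (2.7) gives
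$$\hat\varphi_{j,n}(v_x)=\delta_{nN}\,d_j^{N-1}\,e^{L^+_j(1)}.$$
This is the weight of the straight descent from $x$, the only admissible path.

Applying the Lindström–Gessel–Viennot lemma [13] to (2.8), we obtain:

**Proposition 2.** *For any $J$ such that $I\subset W_J$,*
$$Z_\mu(\zeta)=\frac1{\prod_{n=1}^{N-1}d^n_J}\ \sum\ \prod_{i=1}^N\prod_{j=1}^J\mathrm{wt}_j(x_i).\tag{2.10}$$
*The sum is over families of $N$ non-colliding admissible paths that start from $I$. They necessarily fill $S_J$ at time $J$.*

*Remarks.*

⋆ With $\tau=0$ and $d=D$, the proof applies to any configuration on $W_J$ whose minors $D^n_j$, $j\le J$, are non-zero.

⋆ An upward step adds a box to the corresponding row. Non-collision means that the boxes added at time $j$ form a vertical strip. This is the Pieri rule for attaching electrons of the $j$-th channel to the impurity.

## 3. The infrared fixed points

As $T\to0$, the factors $d$ have finite positive limits, while the potential $e^\xi\cos(2\pi x/N)$ becomes infinitely strong. We state the outcome, find the dominant paths, and then sum their weights.

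### 3.1. The screening rule

Order the holes (2.1) by increasing $|h_a|$, taking the positive one first in case of a tie. Let $H_k$ be the set of the first $k$ holes. They are consecutive holes, and $H_k\subset W_k$ because $W_k$ contains at least $k$ holes. Deleting them and closing up the lattice is the map
$$x\longmapsto x+\tfrac k2-\#\{h\in H_k:\ h<x\}.\tag{3.1}$$
It sends $W_k\setminus H_k$ onto $S_k$. We denote the image of $I$ by $I^{(k)}$.

Let $\nu_\alpha$ be the diagram made of the columns $a$ with $h_a\in H_{f_\alpha}\setminus H_{f_{\alpha-1}}$. Let $\lambda$ be the diagram made of the columns with $h_a\notin H_f$. Columns of height $0$ or $N$ are discarded.

We say that $y$ lies on a *wall* if, for some $\alpha$, the holes of ranks $f_\alpha$ and $f_\alpha+1$ are tied and their heights differ by $n$ with $0<n<N$. We then allow either of them in $H_{f_\alpha}$. Walls occur only for $2y\in\mathbb Z$.

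**Theorem 3.** *Let $\mu$ be any diagram. If $y$ is not on a wall, then as $T\to0$*
$$Z_\mu=e^{-E/T}\Big(\mathrm{ch}_\lambda(e^b)\prod_{\alpha=1}^p\mathrm{qdim}_{k_\alpha}\nu_\alpha+o(1)\Big),\tag{3.2}$$
$$E=-T_K\sum_{\alpha=1}^p\tau_{f_\alpha}\sum_{x\in I^{(f_\alpha)}}e^{2\pi ix/N}.$$
*On a wall, $Z_\mu$ is the sum of the expressions (3.2) over the allowed choices of the sets $H_{f_\alpha}$. All of them have the same $\mathrm{Re}\,E$.*

Off the walls and in zero field, the residual entropy is thus
$$\log\dim\lambda+\sum_\alpha\log\mathrm{qdim}_{k_\alpha}\nu_\alpha .$$
The proof occupies the next two sections. We fix $J\ge f$ in (2.10), so that the sum is finite and its index set does not depend on $T$.

### 3.2. The dominant paths

Fix a time $k$. We look for the maximum of $\sum_i\cos(2\pi x_i(k)/N)$.

The $m$ particles that start outside $W_k$ have had no choice up to time $k$. The others lie in $S_k$, where they leave $m$ empty sites $\rho'_1<\dots<\rho'_m$. The cosines sum to zero over $S_k$, so we must minimize $\sum_l\cos(2\pi\rho'_l/N)$.

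Let $\rho_1<\dots<\rho_{m+k}$ be the holes of $I$ in $W_k$. A particle moves by at most $k/2$, and $\min S_k=\min W_k+k/2$. So if it starts above $u$ holes of $W_k$, it ends above at least $u-k$ and at most $u$ empty sites of $S_k$. Counting the particles below $\rho'_l$, we find
$$\rho_l+\tfrac k2\ \le\ \rho'_l\ \le\ \rho_{l+k}-\tfrac k2.\tag{3.3}$$

On $[-\frac N2,\frac N2]$, the function $\cos(2\pi x/N)$ decreases strictly with $|x|$. Each term is therefore smallest at the left end of (3.3) if $\rho_l+\rho_{l+k}<0$, and at the right end if $\rho_l+\rho_{l+k}>0$.

These sums increase strictly with $l$. So the left end is taken for $l\le l_0$ and the right end for $l>l_0$, where $\rho_{l_0+1},\dots,\rho_{l_0+k}$ are the $k$ holes nearest to the origin. The empty sites are then the images of the other holes under (3.1), and the particles occupy $I^{(k)}$.

If $\rho_l+\rho_{l+k}=0$ for some $l$, the interval (3.3) is $[-\frac n2,\frac n2]$, where $n<N$ is the difference of the two heights. There is one optimum if $n=0$ and there are two otherwise. This is the wall condition.

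The sum in (2.10) is thus dominated by the families that pass through $I^{(f_\alpha)}$ at time $f_\alpha$ for every $\alpha$. The next section shows that such families exist. Their exponential factor is $e^{-E/T}$, and every other family is smaller by a factor $O(e^{-C/T})$ with $C>0$. On a wall the allowed sets $H_{f_\alpha}$ are still nested, and what follows applies to each choice.

### 3.3. The sum of their weights

Replace each $d$ by its limit (2.6). Then $d_{f_\alpha}\equiv1$, and the sum factorizes over the time intervals $[f_{\alpha-1},f_\alpha]$ and $[f,J]$. The sets $S_j$ and the admissibility rule depend only on the current lattice $\Lambda+j/2$. We can therefore restart the clock at the beginning of each interval.

The last interval, together with the prefactor of (2.10), is the path formula for the constant configuration $z=e^b$ and the set $I^{(f)}$. The map (3.1) preserves the heights of the remaining holes, so the diagram of $I^{(f)}$ is $\lambda$. This interval gives $\mathrm{ch}_\lambda(e^b)$.

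Now take the $\alpha$-th interval, and write $k=k_\alpha$ and $I'=I^{(f_{\alpha-1})}$. Let $W'_k$ be the $k$-th window of the restarted lattice. The set $H_{f_\alpha}\setminus H_{f_{\alpha-1}}$ has become a set $K\subset W'_k$ of $k$ consecutive holes of $I'$. The final positions are obtained by deleting $K$.

A particle below $K$ must make $k$ upward steps, and a particle above $K$ must make $k$ downward steps. These straight paths have three properties:

- They are admissible, because $K\subset W'_k$.
- They meet no other path. For instance, a path that met a straight upward path could not end above it.
- Their weights telescope. A straight path with steps $\pm\frac12$ has weight
$$d_k\big(x(k)\pm\tfrac12\big)\big/d_0\big(x(0)\pm\tfrac12\big),\tag{3.4}$$
which equals 1 here.

Hence only the particles between $\min K$ and $\max K$ matter, and we may replace $I'$ by $I''=W'_k\setminus K$. The paths from $I''$ end by filling $S_k$. Their sum is the whole of (2.10), with $J=k$, for the constant configuration $z=(q^{N-1},\dots,q^{1-N})$. By Weyl's formula it equals
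$$C_{N,k}\prod_{\substack{x,x'\in I''\\ x>x'}}\sin\frac{\pi(x-x')}{N+k},\tag{3.5}$$
where the constant makes the expression equal to 1 on consecutive points.

Modulo $N+k$, the set $I''$ is the complement of $K$. So (3.5) is unchanged when $K$ is translated. Up to translation, $K$ is the set of holes attached to the $k$ columns of $\nu_\alpha$, including those of height $0$ or $N$. Therefore (3.5) equals $\mathrm{qdim}_k\,\nu_\alpha$. It is positive, so the dominant families exist. This proves Theorem 3. ∎

### 3.4. The different regimes

Take $p=1$ and $b=0$, and let $l=\mu_1$. The $l$ true columns come first in the ordering exactly when $h_0+h_l<0<h_1+h_{l+1}$, that is when
$$\tfrac12(\mu'_1-l-2)<y<\tfrac12(N+\mu'_l-l).\tag{3.6}$$
This range is never empty.

• *Rectangles.* By (2.4), the real argument of $Z^r_j$ corresponds to the midpoint of (3.6). The degeneracy is $\mathrm{qdim}_f(r\times j)$ for $j\le f$ and $\dim(r\times(j-f))$ for $j\ge f$. This is the result of [1,2].

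• *At most $f$ columns.* In the range (3.6), $\lambda$ is empty and the degeneracy is $\mathrm{qdim}_f\,\mu$. The entropy predicted by the fusion hypothesis [4] is therefore correct for every such diagram.

• *More than $f$ columns.* A free spin remains. Unlike for rectangles, the quantum dimension need not be 1. Take $N=3$, $f=2$, $\mu=(4,2)$ and $y=-1$. The holes are $\dots,-4,-2,-1,1,2,4,\dots$, so the two middle columns are screened. Both $\nu_1$ and $\lambda$ are the adjoint, and $E=0$. The partition function goes from $27$ at high temperature to $8\cdot\frac{1+\sqrt5}2$ at low temperature.

• *Walls.* The two competing energies differ by $\pm2iT_K\tau_f\sin(\pi n/N)$, so $Z_\mu$ oscillates. Take $N=3$, $f=1$, the adjoint and $y=0$. With $t=\tau_1e^\xi$, the theorem gives
$$Z_\mu=e^{-3t/2}\big(6\cos(\sqrt3\,t/2)+o(1)\big).$$
This can be checked without paths. Here (1.6) and (1.3) give
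$$Z_\mu=\chi^2_1(\xi-\tfrac{i\pi}2)\chi^1_1(\xi+\tfrac{i\pi}2)-1=\big(1+\eta^1_1(\xi+\tfrac{i\pi}6)\big)\big(1+\eta^2_1(\xi-\tfrac{i\pi}6)\big)-1.$$
Lemma 1 gives $\eta^r_1(\zeta)\sim3\exp(-\sqrt3\,\tau_1e^\zeta)$, and the two results agree.

*Remark.* For $N=2$ and spin $1/2$, the column is screened when $|\mathrm{Im}\,\zeta|<(f+1)\pi/2$, which is the threshold found in [7]. Moreover (2.10) has one, two or three terms when $|\mathrm{Im}\,\zeta|$ is below $\pi/2$, between $\pi/2$ and $\pi$, or above $\pi$. These are the numbers of excitation towers in [7].

## 4. Approach to the fixed point

We now take equal channels ($p=1$) and assume that no free spin is left. For rectangles, the leading correction to $\log Z$ is known to be of order $T$, $T\log T$ or $T^{2N/(N+f)}$ [2,3]. We prove this, and find the coefficient for a general diagram.

### 4.1. The amplitude

Put $\vartheta=\pi/(N+f)$ and $P_m=\sum_{x\in I}e^{-2im\vartheta x}$. Define
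$$U_1(I)=-\sum_{x\in I}e^{-2\pi ix/N},\qquad U_2(I)=\cos N\vartheta\,\sin\vartheta\;P_1^2-\sin N\vartheta\,\cos\vartheta\;P_2 .$$
The three regimes are:

| | $\gamma$ | $\Omega(\xi)$ | $U$ |
|---|---|---|---|
| $f<N$ | $1$ | $e^{-\xi}$ | $U_1$ |
| $f=N$ | $1$ | $\xi e^{-\xi}$ | $U_2$ |
| $f>N$ | $2N/(N+f)$ | $e^{-\gamma\xi}$ | $U_2$ |

**Theorem 4.** *There is a constant $A>0$, depending only on $N,f,\tau_f$ and $b$, with the following property. For every non-empty $\mu$, and every $y$ off the walls for which $\lambda$ is empty,*
$$Z_\mu=e^{-E/T}\,\mathrm{qdim}_f\,\mu\;\Big(1+A\,U(I)\,\Omega(\xi)+o(\Omega)\Big).\tag{4.1}$$

The proof has three steps: we construct the linear modes, select one from the TBA, and transfer the result to $\mu$.

### 4.2. Two deformations of the constant configuration

On the two-block set $B$ of (2.4), summing geometric series gives
$$U_1(B)=e^{-2\pi ic/N}\,\frac{2\sin\frac{\pi r}N\sin\frac{\pi j}N}{\sin\frac\pi N},$$
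$$U_2(B)=e^{-4i\vartheta c}\,\frac{4\sin r\vartheta\,\sin(N-r)\vartheta\,\sin j\vartheta\,\sin(f-j)\vartheta}{\sin\vartheta}.\tag{4.2}$$
In particular, both vanish on $N$ consecutive points.

For each of $U_1$ and $U_2$, there is a family of configurations on $W_f$ with
$$\Delta_t(I)=\Delta_0(I)\big(1+tU_{1,2}(I)+O(t^2)\big),\tag{4.3}$$
where $\Delta_0$ is (3.5) with $k=f$. For $U_1$, multiply $v_x$ by $1-te^{-2\pi ix/N}$.

For $U_2$, note that up to a change of basis $v_x=(e^{i(N+1-2n)\theta_x/2})_{1\le n\le N}$, with $\theta_x=2\vartheta x$. For arbitrary angles the minors are proportional to $\prod\sin\frac12(\theta_x-\theta_{x'})$. Replacing $\theta_x$ by $\theta_x+2it\,e^{-2i\theta_x}$ changes $\log\Delta(I)$, to first order, by
$$t\sum_{x>x'}\big(e^{-i\theta_x}+e^{-i\theta_{x'}}\big)^2=t\big(P_1^2+(N-2)P_2\big).$$
Multiplying $v_x$ by $1+te^{-2i\theta_x}$ changes it by $tP_2$. A combination of the two gives $U_2$. In both cases, further factors $1+O(t^2)$ restore the consecutive minors to exactly 1.

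Define a non-negative matrix $M$, on the indices $1\le r\le N-1$ and $1\le j\le f$, by
$$(M\delta)^r_j=\beta^r_j(\delta^{r+1}_j+\delta^{r-1}_j)+(1-\beta^r_j)(\delta^r_{j+1}+\delta^r_{j-1}),\qquad\beta^r_j=\frac{g^{r+1}_jg^{r-1}_j}{(g^r_j)^2}.$$
Here $0<\beta^r_j<1$ for $j<f$, and $\beta^r_f=1$. So $M$ is block triangular, with an irreducible block $j=f$ and, if $f\ge2$, an irreducible block $j<f$.

The Perron–Frobenius eigenvalue of the block $j=f$ is $2\cos(\pi/N)$. Insert (4.3) into the Plücker relation (2.5) for $B$ and $B+1$. This shows that (4.2) at $c=0$ is a positive eigenvector of the block $j<f$, with eigenvalue $2\cos2\vartheta$.

The spectral radius of $M$ is therefore $2\cos(\pi\gamma/N)$. By the same argument, $u^r_j=U(B)|_{c=0}$ is an eigenvector of $M$ for this eigenvalue in all three regimes.

### 4.3. Expansion of the TBA

Let $\delta^r_j=\log(\chi^r_j/g^r_j)$ for $j\le f$. Equation (1.1) reads
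$$\delta=s\star(M\delta+R).$$
For $j<f$, convexity gives $0\le R^r_j=O(|\delta|^2)$. For $j=f$, $R^r_f=\log(1+\eta^r_f)$ is positive and decays faster than any exponential as $\xi\to+\infty$.

We have $\int e^{\kappa\xi}s\,d\xi=1/(2\cos(\pi\kappa/N))$. Hence $\delta=G\star R$, where $G=\sum_{n\ge0}M^ns^{\star(n+1)}$ and $\int e^{\kappa|\xi|}\|G\|\,d\xi<\infty$ for $0\le\kappa<\gamma$.

Use the norm $\|\delta\|_L=\sup_\xi\min(e^{\kappa\xi},L)\,|\delta(\xi)|$. Convolution by $G$ is bounded in this norm, uniformly in $L$. Since $\delta\to0$ at $+\infty$, we have $\|R\|_L\le\epsilon\|\delta\|_L+C_\epsilon$ for every $\epsilon>0$. So $\|\delta\|_L$ is bounded uniformly in $L$, and $\delta=O(e^{-\kappa\xi})$ for every $\kappa<\gamma$.

It follows that $\hat R(\kappa)=\int e^{\kappa\xi}R\,d\xi$ is holomorphic for $0<\mathrm{Re}\,\kappa<2\gamma$. For $|\mathrm{Im}\,\zeta|<\pi/N$,
$$\delta(\zeta)=\frac1{2\pi i}\int_{\mathrm{Re}\,\kappa=\gamma/2}e^{-\kappa\zeta}\,\Big(2\cos\frac{\pi\kappa}N-M\Big)^{-1}\hat R(\kappa)\,d\kappa .$$
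On the line $\mathrm{Re}\,\kappa=\gamma$, the modulus $|2\cos(\pi\kappa/N)|$ exceeds the spectral radius except at $\kappa=\gamma$. Move the contour slightly past this line.

If $f\ne N$, the eigenvalue is simple, and its left eigenvector is non-negative and positive on the row $j=f$. If $f=N$, the two blocks share the eigenvalue and are positively coupled. The pole is then double, and its leading coefficient is a positive multiple of $u\sum_r\sin(\pi r/N)\hat R^r_f(\gamma)$. In every case,
$$\delta^r_j(\zeta)=\Omega(\xi)\big(A\,e^{-i\gamma\,\mathrm{Im}\,\zeta}\,u^r_j+o(1)\big),\qquad A>0.\tag{4.4}$$

Equation (1.3) propagates (4.4) to all lines in the strip of Lemma 1 with $\mathrm{Im}\,\zeta\notin\frac\pi N\mathbb Z$. The Phragmén–Lindelöf theorem, applied to $\delta(\zeta)/\Omega(\zeta)$, gives the remaining lines with $|\mathrm{Im}\,\zeta|\le\pi/2$.

### 4.4. Passage to a general diagram

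Suppose first that $I\subset W_f$. Take $J=f$ in (2.10). The exponential factor is 1, and $Z_\mu$ is a Laurent polynomial in the $d^n_j$. The same polynomial expresses $\Delta_t(I)$ in terms of the minors $D^n_j$ of the configuration (4.3). By (4.4), the two sets of variables agree up to $o(\Omega)$ when $t=A\Omega$. This gives (4.1).

In general, since $\lambda$ is empty, $I^{(f)}=S_f+m$ for some integer $m$. Take $m>0$, the case $m<0$ being symmetric. Since $\mu$ is non-empty, $H_f$ contains a hole with a particle below it. So $m<N$, and $I$ is obtained from $I''=W_f\setminus H_f$ by replacing the $m$ lowest points of $W_f$ with the $m$ points just above $W_f$.

Compare the dominant families for $I$ with the families for $I''$. They differ only by straight paths, whose weights are given by (3.4). Let $\Sigma$ be their common part.

- For $I''$, the $m$ lowest paths rise and contribute $\prod_{n\le m}d^n_f$. Hence $\Delta(I'')=\Sigma/\prod_{n>m}d^n_f$.
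- For $I$, the $m$ extra paths contribute no factor $d$ up to time $f$. Afterwards the whole block must descend until it fills $S_J$, with $J$ minimal. Together with the prefactor, this gives $e^{-E/T}\,\Sigma/\prod_{n\ge m}d^n_f$.

Therefore
$$e^{E/T}Z_\mu=\Delta(I'')/d^m_f+O(e^{-C/T}).$$
It remains to check that $U(I)=U(I'')-U(B)$, where $B$ is the two-block set of $D^m_f$. For $U_1$, the difference of the two sides is a sum over $N$ consecutive points, so it vanishes. For $U_2$, the sets $I$ and $I''$ agree modulo $N+f$, and $U_2(B)=0$ by (4.2). This proves Theorem 4. ∎

*Remark.* Let $\bar x$ be the mean of the $x_i$. As $f\to\infty$,
$$U_2(I)\sim4N\vartheta^3\Big(\sum_i(x_i-\bar x)^2-\frac{N^3-N}{12}\Big).$$
The bracket is the quadratic Casimir of $\mu$, as one expects when the fixed point is weakly coupled.

## Conclusion

Both pictures proposed in [1] appear in the solution. Each channel attaches a vertical strip of electrons which completes one column, and the columns left over form the residual spin. The different orders in which a group of equal channels can do this add up to a quantum dimension. When the whole diagram is screened by equal channels, the entropy is that of the fusion hypothesis.

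The result has three limits. We have started from the TBA and the fusion determinant, and have not derived them from a microscopic Hamiltonian. The entropy fixes only the quantum dimensions of the $\nu_\alpha$, so a full identification of the fixed point would require the excited states. Finally, we have not decided whether the same fixed points govern the non-integrable Hermitian exchange model.
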